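# Reduced Kronecker coefficients and counter-examples to the Monical–Tokcan–Yong conjecture on Newton polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monical, Tokcan and Yong conjectured that the Kronecker product of two Schur functions has a saturated Newton polytope. We disprove this conjecture. Our counter-examples have four variables, and they persist when the partitions are stretched or their first rows are lengthened. More generally, every finite subset of $\mathbb Z^d$ appears as the set of exponents on a face of such a Newton polytope, in $d+3$ variables. The proofs use a family of reduced Kronecker coefficients that count integral points in polytopes.

We also prove a substitute for the conjecture: the Newton polytope itself scales linearly under stretching. It follows that membership in the Newton polytope can be decided in polynomial time. In contrast, deciding whether one of its integral points is an exponent is NP-complete.

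## 1. Introduction

The Kronecker coefficients $g_{\lambda,\mu}^{\nu}$ describe how a tensor product of two irreducible representations of a symmetric group decomposes. No satisfactory description of the triples for which they are positive is known. A coarser question is which monomials occur in the *Kronecker product* of two Schur functions,
$$s_\lambda * s_\mu=\sum_\nu g_{\lambda,\mu}^{\nu}\,s_\nu .$$
The *Newton polytope* of a polynomial is the convex hull of its exponents. There are thus two decision problems:

- **MonomialKron:** *Given $\lambda$, $\mu$ and $a\in\mathbb N^k$, decide whether $x^a$ occurs in $(s_\lambda*s_\mu)(x_1,\dots,x_k)$.*
- **NewtonKron:** *Given the same data, decide whether $a$ lies in the Newton polytope of this polynomial.*

For the ordinary product $s_\lambda s_\mu$, both questions have the same answer: the decreasing rearrangement of $a$ must be dominated by $\lambda+\mu$. Monical, Tokcan & Yong (2019) say that a polynomial has a *saturated Newton polytope* if every integral point of that polytope is an exponent. They conjectured that all Kronecker products have this property. We call their conjecture **SNP**.

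The conjecture is a weak analogue of the saturation theorem of Knutson & Tao (1999) for the Littlewood–Richardson coefficients. Several other analogues are known to fail. Briand, Orellana & Rosas (2009) disproved Mulmuley's strong saturation hypothesis. Pak & Panova (2020) disproved saturation for the reduced Kronecker coefficients. These results do not decide **SNP**, because the monomials of a missing Schur function $s_\nu$ are supplied by any constituent that dominates $\nu$.

Panova & Zhao (2023) proved **SNP** in some cases where the two partitions have at most two and three parts. They also proved an asymptotic version: the rescaled exponents of the products $s_{N\lambda}*s_{N\mu}$ fill out a convex polytope.

We show that **SNP** is false (Theorem 2.2), and that the missing points can form any prescribed pattern (Theorem 2.4). We then show that the limit polytope of Panova and Zhao is exactly the Newton polytope of $s_\lambda*s_\mu$ (Theorem 2.5).

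Our counter-examples resemble those of Briand, Orellana & Rosas (2009). They used a family of reduced Kronecker coefficients that count integral points in polygons, returned from it to the ordinary coefficients, and found a parity obstruction. They also used reduced coefficients to transfer computational hardness. Our examples lie in a different family of reduced coefficients. It is located on the boundary of the Newton polytope, where no other constituent can supply a missing monomial.

The results are stated in Section 2. The counter-examples are constructed in Section 3, and Theorem 2.5 is proved in Section 4. Section 5 determines the complexity of the two decision problems.

## 2. Preliminaries and Main Results

### 2.1. Preliminaries on Kronecker products

We follow Macdonald (1995) for symmetric functions. Partitions are completed with zeros when convenient. They are added and stretched termwise, so $\lambda+(m)$ is $\lambda$ with $m$ more boxes in its first row. The partition $\alpha\cup\beta$ has the parts of $\alpha$ together with those of $\beta$.

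Let $|\lambda|=|\mu|$. We write $\operatorname{Supp}_k(\lambda,\mu)$ for the set of exponents of $(s_\lambda*s_\mu)(x_1,\dots,x_k)$, and $\operatorname{Newt}_k(\lambda,\mu)$ for its convex hull.

We need two classical formulas. If $XY$ is the alphabet of all products $x_iy_j$, then
$$s_\mu[XY]=\sum_\lambda (s_\lambda*s_\mu)(X)\,s_\lambda(Y).\tag{2.1}$$
Let $c^\lambda_{\alpha^1,\dots,\alpha^k}$ be the coefficient of $s_\lambda$ in $s_{\alpha^1}\cdots s_{\alpha^k}$. Restricting both characters to a Young subgroup gives
$$[x^a]\,(s_\lambda*s_\mu)=\sum_{|\alpha^1|=a_1,\ \dots,\ |\alpha^k|=a_k}c^\lambda_{\alpha^1,\dots,\alpha^k}\;c^\mu_{\alpha^1,\dots,\alpha^k}.\tag{2.2}$$

When the variables carry real weights, the *initial form* of a polynomial is the sum of its terms of largest weight. These are the terms lying on one face of its Newton polytope.

**Lemma 2.1.** *Let a finite alphabet $Z$ be divided into blocks $Z_1,Z_2,\dots$ of variables of equal weight, listed by strictly decreasing weight. Let $\ell(\mu)\le |Z|$, and cut $\mu$ into consecutive segments $\mu^{(1)},\mu^{(2)},\dots$ of lengths $|Z_1|,|Z_2|,\dots$ Then the initial form of $s_\mu(Z)$ is $\prod_j s_{\mu^{(j)}}(Z_j)$.*

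*Proof.* Order the variables block by block. In a semistandard tableau, the entries from $Z_1\cup\dots\cup Z_j$ lie in the first $|Z_1|+\dots+|Z_j|$ rows. By summation by parts, the weight is largest exactly when they fill those rows for every $j$. Such a tableau amounts to an independent choice, for each $j$, of a tableau of shape $\mu^{(j)}$ with entries in $Z_j$. ∎

### 2.2. Reduced Kronecker coefficients

Let $\bar\lambda$ be $\lambda$ with its first part removed. By a theorem of Murnaghan (1938), the numbers $g_{\lambda+(m),\mu+(m)}^{\nu+(m)}$ are constant for large $m$. Their eventual value is the *reduced Kronecker coefficient* $\bar g_{\bar\lambda,\bar\mu}^{\bar\nu}$.

### 2.3. The conjecture SNP, and counter-examples

The conjecture of Monical, Tokcan and Yong reads as follows.

> **SNP:** *For all partitions $\lambda,\mu$ of the same size and all $k$, one has $\operatorname{Supp}_k(\lambda,\mu)=\operatorname{Newt}_k(\lambda,\mu)\cap\mathbb Z^k$.*

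In the next statement, exponents denote repeated parts.

**Theorem 2.2.** *Consider the following partitions of $128$:*
$$\alpha=(30,26,22,17,15,10,6,2),\qquad \beta=(8^4,7^2,6^3,5^6,4^2,3^6,2^3,1^2),\qquad \gamma=(40,38,28,22).$$
*For integers $N\ge1$, $m\ge0$ and $0\le i\le 2N$, put*
$$\lambda=N\alpha+(m),\qquad \mu=N\beta+(m),\qquad \nu=N\gamma+(m)+i\,(1,-1,-1,1).$$
*Then*
$$[x^\nu]\,(s_\lambda*s_\mu)=g_{\lambda,\mu}^{\nu}=\bar g_{\bar\lambda,\bar\mu}^{\bar\nu}=\begin{cases}1&\text{for even } i,\\ 0&\text{for odd } i.\end{cases}$$
*In particular, **SNP** fails for $s_\lambda*s_\mu$ for every $k\ge4$.*

For instance, $s_\alpha*s_\beta$ has the exponents $(40,38,28,22)$ and $(42,36,26,24)$, but not their midpoint $(41,37,27,23)$.

**Remark 2.3.** The statement **SNP** holds for $k\le2$, since the partitions of a given size with at most two parts are totally ordered by dominance. We leave open whether three variables suffice for a counter-example.

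### 2.4. Counter-examples with prescribed holes

Parity is only the simplest obstruction.

**Theorem 2.4.** *Let $d\ge1$, let $S\subset\mathbb Z^d$ be finite and nonempty, and put $k=d+3$. There exist partitions $\lambda,\mu$, a point $a\in\mathbb Z^k$, and an injective linear map $\iota:\mathbb R^d\to\mathbb R^k$ with $\iota^{-1}(\mathbb Z^k)=\mathbb Z^d$, with the following property. For every $N\ge1$, the polytope*
$$F_N=N\bigl(a+\iota(\operatorname{conv}S)\bigr)$$
*is a face of $\operatorname{Newt}_k(N\lambda,N\mu)$, and*
$$F_N\cap\operatorname{Supp}_k(N\lambda,N\mu)=Na+\iota(\underbrace{S+\dots+S}_{N\text{ terms}}).$$

Thus every lattice polytope is a face of the Newton polytope of a Kronecker product. Any set of its integral points that contains no vertex can be prescribed as the set of missing exponents on that face.

### 2.5. A relaxed saturation property

Saturation does hold for the convex hulls.

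**Theorem 2.5.** *For all partitions $\lambda,\mu$ of the same size and all $k,N\ge1$,*
$$\operatorname{Newt}_k(N\lambda,N\mu)=N\operatorname{Newt}_k(\lambda,\mu).$$

**Corollary 2.6.** *Let $\nu$ be a partition with at most $k$ parts. If $N\nu$ is a vertex of $\operatorname{Newt}_k(N\lambda,N\mu)$ for some $N\geq 1$, then $g_{\lambda,\mu}^\nu>0$.*

*Proof.* By Theorem 2.5, $\nu$ is a vertex of $\operatorname{Newt}_k(\lambda,\mu)$. It is therefore a vertex of the Newton polytope of some constituent $s_\kappa$. Those vertices are the rearrangements of $\kappa$, so $\nu=\kappa$. ∎

## 3. Proof of Theorems 2.2 and 2.4

### 3.1. A family of reduced coefficients that count integral points

Let $U,W,T$ be finite nonempty sets of real numbers with $T\subseteq U+W$. Let $p:U\to\mathbb N$ and $q:T\to\mathbb N$, and extend $q$ by zero outside $T$. Vectors indexed by $U$ or $W$ are always listed by decreasing index.

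Put $E=\{(u,w)\in U\times W: u+w\in T\}$. Let $\mathcal P$ be the polytope of all $z\in\mathbb R_{\ge0}^E$ such that
$$\sum_w z(u,w)=p(u)\quad(u\in U),\qquad \sum_{u+w=t}z(u,w)=q(t)\quad(t\in T).\tag{3.1}$$
Here $z$ is extended by zero outside $E$. Regard $(u,w)\in E$ as an edge joining $u\in U$ to $u+w\in T$. The matrix of (3.1) is then the incidence matrix of a bipartite graph. It is totally unimodular, so $\mathcal P$ has integral vertices. Define $\pi:\mathcal P\to\mathbb R^W$ by $\pi(z)_w=\sum_u z(u,w)$.

Now set
$$\theta(u,w)=\sum_{t<u+w}q(t),\qquad \lambda_u=p(u)+\sum_w\theta(u,w),\qquad b_w=\sum_u\theta(u,w).\tag{3.2}$$
For a real number $t$, let $\Gamma(t)$ be the number of pairs $(u,w)\in U\times W$ with $u+w>t$. Let $\mu$ be the partition that has $q(t)$ columns of length $\Gamma(t)+1$, for each $t\in T$.

Multiplying $p$ and $q$ by $N$ multiplies each of $\lambda,\mu,b,\mathcal P$ by $N$.

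**Lemma 3.1.** *Suppose that $\mathcal P$ is nonempty. Then $\lambda$ and $\mu$ are partitions of the same size. Take one variable $x_w$ of weight $w$ for each $w\in W$. For every $m\ge0$, the initial form of $s_{\lambda+(m)}*s_{\mu+(m)}$ in these variables is*
$$x^{b+(m)}\sum_{z\in\mathcal P\cap\mathbb Z^E}x^{\pi(z)}.\tag{3.3}$$
*Moreover, if $a$ is an integral point of $\pi(\mathcal P)$, then $\nu=b+a$ is a partition, and for every $m\geq 0$*
$$g_{\lambda+(m),\mu+(m)}^{\nu+(m)}=\bar g_{\bar\lambda,\bar\mu}^{\bar\nu}=\operatorname{Card}\{z\in\mathcal P\cap\mathbb Z^E:\pi(z)=a\}.\tag{3.4}$$

*Proof.* Let $z\in\mathcal P$. If $u+w>u'+w'$, then
$$\theta(u,w)\ge\theta(u',w')+q(u'+w')\ge\theta(u',w')+z(u',w').$$
So the matrix $\theta+z$ is nonincreasing along its rows and columns. Its row sums $\lambda$ and its column sums $b+\pi(z)$ are therefore nonincreasing. Since $\sum p(u)=\sum q(t)$, both $\lambda$ and $\mu$ have size $\sum_t q(t)(\Gamma(t)+1)$.

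Take a variable $y_u$ of weight $u$ for each $u\in U$, and apply Lemma 2.1 to $XY$. For $t\in U+W$, let $Z_t$ be the block of products $x_wy_u$ with $u+w=t$. It corresponds to the rows $\Gamma(t)+1,\dots,\Gamma(t)+|Z_t|$ of $\mu$. A column of $\mu$ attached to $t'\in T$ meets:

- all of these rows if $t'<t$;
- only the first of them if $t'=t$;
- none of them if $t'>t$, because $Z_{t'}$ is nonempty.

The corresponding segment of $\mu$ is thus $(c+q(t),c,\dots,c)$, where $c=\sum_{t'<t}q(t')$. Hence the initial form of $s_\mu[XY]$ is
$$\prod_{u,w}(x_wy_u)^{\theta(u,w)}\ \prod_{t\in T}h_{q(t)}(Z_t).\tag{3.5}$$
Let $M$ be its weight. The coefficient of $y^\lambda$ in (3.5) is the polynomial (3.3) with $m=0$. This polynomial is nonzero, since $\mathcal P$ has an integral vertex.

Let $\delta=(|U|-1,\dots,1,0)$. Multiplying (2.1) by the Vandermonde determinant in $Y$ gives
$$(s_\lambda*s_\mu)(X)=\sum_{\omega\in\mathfrak S_{|U|}}\operatorname{sgn}(\omega)\,[y^{\lambda+\delta-\omega\delta}]\,s_\mu[XY].\tag{3.6}$$
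Put $M'=M-\sum_u u\lambda_u$. In the summand $\omega=1$, every monomial in $X$ has weight at most $M'$, and the part of weight $M'$ is (3.3).

If $\omega\ne1$, then $\sum_u u\,(\delta-\omega\delta)_u>0$ by the rearrangement inequality. All monomials in that summand therefore have weight less than $M'$. This proves (3.3) for $m=0$.

The first block of $XY$ consists of the single variable $x_{\max W}\,y_{\max U}$. Replacing $\mu$ by $\mu+(m)$ multiplies (3.5) by the $m$-th power of this variable. The same argument then proves (3.3) for every $m$.

Finally, the weights of the $x_w$ are distinct, so the initial form of each nonzero $s_\kappa(X)$ is $x^\kappa$. The coefficients of the monomials of largest weight in a Kronecker product are therefore Kronecker coefficients. Every point of $b+(m)+\pi(\mathcal P)$ has this largest weight. Thus the first and third members of (3.4) agree. They do not depend on $m$, so they equal the reduced coefficient. ∎

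**Remark 3.2.** Ordering the pairs $(u,w)$ by their sums is the method of additive tableaux and matrices. Manivel (1997, 2015) and Vallejo (2020) developed it to study stable Kronecker coefficients. Ikenmeyer, Mulmuley & Walter (2017) use a closely related extremal argument to identify certain Kronecker coefficients with numbers of point sets. Lemma 3.1 is a variant of these results, arranged to describe a whole face of one Kronecker product.

### 3.2. Proof of Theorem 2.2

Take $p$ and $q$ constant and equal to $N$, with
$$U=\{17,14,12,10,8,6,4,1\},\qquad W=\{5,4,1,0\},\qquad T=\{18,17,15,12,11,8,6,5\}.$$
The table below gives the data (3.2). The sums that belong to $T$ are in boldface.

| $u$ | $u+w$ for $w=5,4,1,0$ | $\theta(u,w)/N$ | $\lambda_u/N$ |
|---|---|---|---|
| 17 | 22, 21, **18**, **17** | 8, 8, 7, 6 | 30 |
| 14 | 19, **18**, **15**, 14 | 8, 7, 5, 5 | 26 |
| 12 | **17**, 16, 13, **12** | 6, 6, 5, 4 | 22 |
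| 10 | **15**, 14, **11**, 10 | 5, 5, 3, 3 | 17 |
| 8 | 13, **12**, 9, **8** | 5, 4, 3, 2 | 15 |
| 6 | **11**, 10, 7, **6** | 3, 3, 2, 1 | 10 |
| 4 | 9, **8**, **5**, 4 | 3, 2, 0, 0 | 6 |
| 1 | **6**, **5**, 2, 1 | 1, 0, 0, 0 | 2 |

Thus the first partition of Lemma 3.1 is $N\alpha$, and $b=N(39,35,25,21)$. As $t$ decreases through $T$, the numbers $\Gamma(t)+1$ are $4,6,9,15,17,23,26,28$. These are the column lengths of $\beta$, so the second partition is $N\beta$.

The boldface entries show that the bipartite graph $E$ is a single cycle of length $16$. Its two perfect matchings, written as maps from $U$ to $T$, are
$$\begin{aligned}
A:&\quad 1\mapsto5,\ \ 4\mapsto8,\ \ 8\mapsto12,\ \ 12\mapsto17,\ \ 17\mapsto18,\ \ 14\mapsto15,\ \ 10\mapsto11,\ \ 6\mapsto6,\\
B:&\quad 4\mapsto5,\ \ 8\mapsto8,\ \ 12\mapsto12,\ \ 17\mapsto17,\ \ 14\mapsto18,\ \ 10\mapsto15,\ \ 6\mapsto11,\ \ 1\mapsto6.
\end{aligned}$$
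Counting how often $t-u$ equals $5,4,1,0$ gives $\pi(A)=(1,3,3,1)$ and $\pi(B)=(3,1,1,3)$.

By (3.1), the values of $z$ on two consecutive edges of the cycle add up to $N$. So the integral points of $\mathcal P$ are $z_j=(N-j)A+jB$ for $0\le j\le N$. They satisfy
$$b+\pi(z_j)=N\gamma+2j\,(1,-1,-1,1).$$
The points $N\gamma+i(1,-1,-1,1)$ with $i$ odd and $0<i<2N$ lie in $b+\pi(\mathcal P)$, but come from no integral point of $\mathcal P$. Lemma 3.1 now gives all the stated values. Adding variables does not change these coefficients, so **SNP** fails for all $k\ge4$. ∎

### 3.3. Proof of Theorem 2.4

Put $e=d+1\geq 2$, and index the coordinates of $\mathbb Z^d$ by $2,\dots,e$. After a translation, which only changes $a$, we may assume that $S=\{v^0,\dots,v^l\}\subset\mathbb N^d$.

We consider paths in $\mathbb Z^2$ with steps $(1,j)$, where $0\le j\le e$. We call $j$ the *rise* of the step, and write $n_j$ for the number of steps of rise $j$ in a path. We first build a region whose paths realize $S$.

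Choose an integer $H\ge1$ with $H\ge\sum_j jv^i_j$ for all $i$. Put $K=H+1$ and $L=Kl$. For each $i$, choose a path of $H$ steps starting at $(L,eKi)$, with

- $v^i_j$ steps of rise $j$, for $2\le j\le e$;
- $H-\sum_j jv^i_j$ steps of rise $1$;
- all remaining steps of rise $0$.

Call this path the $i$-th *track*. It ends at $(L+H,\ eKi+H)$. Let $D$ consist of the points of all the tracks, together with
$$\{(\tau,ej):0\le j\le\tau<L\}\ \cup\ \{(L+H+\tau,\ H+ej):0<\tau\le j\le L\}.$$
Put $o=(0,0)$ and $o'=(2L+H,\ H+eL)$.

Consider a path from $o$ to $o'$ with all its points in $D$. The heights of points on different tracks differ by at least $eK-H>e$. So the path follows a single track, say the $i$-th, between the abscissas $L$ and $L+H$.

Before that track, all heights are congruent modulo $e$, and the same is true after it. The other $2L$ steps therefore have rise $0$ or $e$. Exactly $Ki+(L-Ki)=L$ of them have rise $e$. Hence
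$$(n_2,\dots,n_e)=v^i+(0,\dots,0,L).\tag{3.7}$$
Conversely, every track extends to such a path: in each of the two outer portions, take the steps of rise $e$ first.

Embed $\mathbb Z^2$ in $\mathbb R$ by $(\tau,\eta)\mapsto\tau+\eta\sqrt2$. Apply Lemma 3.1 with $p=q=N$ and
$$U=D\setminus\{o'\},\qquad T=D\setminus\{o\},\qquad W=\{(0,0)\}\cup\{(1,j):0\le j\le e\}.$$
We have $T\subseteq U+W$ and $|W|=d+3$.

Interpret $z(u,(1,j))$ as a flow along the step from $u$ to $u+(1,j)$, and $z(u,(0,0))$ as a slack variable. Then (3.1) says that $N$ units leave $o$ and $N$ units reach $o'$. At every other point, it says that inflow and outflow are equal and at most $N$. There are no directed cycles, so the integral solutions correspond exactly to the flows that are sums of $N$ paths from $o$ to $o'$.

For one path and $N=1$, the vector $\pi(z)$ consists of $n_0,\dots,n_e$ and the total slack. The total slack, the length $\sum n_j$ and the total rise $\sum jn_j$ do not depend on the path. Define $\iota(v)$ to have slack coordinate $0$ and
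$$n_0=\sum_{j\ge2}(j-1)v_j,\qquad n_1=-\sum_{j\ge2}jv_j,\qquad n_j=v_j\quad(j\ge2).$$
This map is injective, and $\iota^{-1}(\mathbb Z^k)=\mathbb Z^d$. By (3.7), for $N=1$ the exponents of (3.3) with $m=0$ form a set $a+\iota(S)$ with $a$ integral. For general $N$, they form the sum of $N$ copies of this set. ∎

## 4. Newton polytopes from semi-invariants of quivers

We deduce Theorem 2.5 from a statement about arbitrary quivers without oriented cycles.

### 4.1. Multidegrees of semi-invariants

Let $Q$ be a finite quiver without oriented cycles, with a finite-dimensional complex vector space $V_v$ at each vertex. The group $G=\prod_v GL(V_v)$ acts on
$$\operatorname{Rep}(Q)=\bigoplus_{\varepsilon:v\to v'}\operatorname{Hom}(V_v,V_{v'}),\qquad (g\cdot x)_\varepsilon=g_{v'}\,x_\varepsilon\, g_v^{-1}.$$
For a family of integers $\sigma=(\sigma_v)$, let $SI(Q)_\sigma$ be the space of polynomials $f$ on $\operatorname{Rep}(Q)$ such that
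$$f(g\cdot x)=\prod_v\det(g_v)^{\sigma_v}f(x).$$
Since $Q$ has no oriented cycles, this space is finite-dimensional, and $SI(Q)_0=\mathbb C$.

**Theorem 4.1** (Derksen & Weyman 2000). *If $SI(Q)_{N\sigma}\ne0$ for some $N\ge1$, then $SI(Q)_\sigma\ne0$.*

We refine this by recording the degree $d_\varepsilon$ in each matrix $x_\varepsilon$. Let $\Delta(\sigma)$ be the set of multidegrees $d=(d_\varepsilon)$ of the nonzero multihomogeneous elements of $SI(Q)_\sigma$.

Apply Cauchy's formula
$$\mathbb C[\operatorname{Hom}(V,V')]=\bigoplus_\alpha S_\alpha V\otimes (S_\alpha V')^*$$
to each arrow. It shows that $d\in\Delta(\sigma)$ if and only if there are partitions $\alpha(\varepsilon)$ of size $d_\varepsilon$ that satisfy the following condition at each vertex $v$, where $r=\dim V_v$.

> **(C)** There are partitions $\kappa,\xi$, each written with $r$ terms, such that $\kappa=\xi+(\sigma_v,\dots,\sigma_v)$, the function $s_\kappa$ occurs in $\prod_{\varepsilon\text{ entering }v}s_{\alpha(\varepsilon)}$, and $s_\xi$ occurs in $\prod_{\varepsilon\text{ leaving }v}s_{\alpha(\varepsilon)}$.

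Positivity of Littlewood–Richardson coefficients is preserved under sums of partitions, as one sees by multiplying highest weight vectors. Conjugating all partitions turns sums into unions. Hence
$$c^\kappa_{\alpha^1,\dots,\alpha^j}>0\ \text{ and }\ c^\xi_{\beta^1,\dots,\beta^j}>0\quad\Longrightarrow\quad c^{\kappa\cup\xi}_{\alpha^1\cup\beta^1,\dots,\alpha^j\cup\beta^j}>0.\tag{4.1}$$

The next proof uses the description of torus-fixed points by covering quivers, as in Weist (2013).

**Proposition 4.2.** *For all $N\ge1$, one has $\operatorname{conv}\Delta(N\sigma)=N\operatorname{conv}\Delta(\sigma)$.*

*Proof.* Taking $N$-th powers gives the inclusion $\supseteq$. For the converse we may assume that $\Delta(N\sigma)$ is nonempty. Fix an integer $w_\varepsilon$ for each arrow.

Since $G$ is reductive, the graded algebra $\bigoplus_{j\ge0}SI(Q)_{j\sigma}$ is finitely generated. Choose multihomogeneous generators, each with $j\ge1$. Among them choose $f\in SI(Q)_{j_0\sigma}$ for which
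$$\rho=\langle w,\deg f\rangle/j_0$$
is largest. Then
$$\langle w,d\rangle\le j\rho\qquad\text{for all } j\ge 0\text{ and all } d\in\Delta(j\sigma).\tag{4.2}$$
As $w$ is arbitrary, it suffices to find $d\in\Delta(\sigma)$ with $\langle w,d\rangle=\rho$.

*Step 1: a fixed orbit.* Let $\mathbb C^*$ act on $\operatorname{Rep}(Q)$ by $(t\cdot x)_\varepsilon=t^{w_\varepsilon}x_\varepsilon$. This action commutes with $G$. Both groups preserve the affine variety $Y=\{f\ne0\}$.

The algebra $\mathbb C[Y]^G$ is spanned by the quotients $\varphi=h/f^j$, with $h\in SI(Q)_{jj_0\sigma}$ multihomogeneous. By (4.2), each of them satisfies $\varphi(t\cdot x)=t^{n}\varphi(x)$ with $n\le0$. So every point of the affine quotient $Y/\!/G$ has a limit as $t\to\infty$, and this limit is fixed by $\mathbb C^*$.

The fibre of $Y\to Y/\!/G$ over such a fixed point contains a unique closed $G$-orbit $G\cdot x$. By uniqueness, $\mathbb C^*$ preserves this orbit. The stabilizer of $x$ in $G\times\mathbb C^*$ therefore maps onto $\mathbb C^*$, and so does a maximal torus of this stabilizer. Hence $x$ is fixed by a one-parameter subgroup
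$$t\longmapsto(\chi(t),t^c)\in G\times\mathbb C^*,\qquad c\ge1.\tag{4.3}$$

*Step 2: a covering quiver.* Write $V_v=\bigoplus_iV_{v,i}$, where $\chi(t)$ acts on $V_{v,i}$ by $t^{-i}$. A representation is fixed by (4.3) exactly when each arrow $\varepsilon:v\to v'$ maps $V_{v,i}$ into $V_{v',\,i+cw_\varepsilon}$ for all $i$.

The fixed subspace is thus $\operatorname{Rep}(\widetilde Q)$ for the following quiver $\widetilde Q$. Its vertices are the pairs $(v,i)$ with $V_{v,i}\neq0$. It has an arrow
$$(\varepsilon,i):(v,i)\to(v',\,i+cw_\varepsilon)$$
whenever both ends are vertices. It has no oriented cycles, because $Q$ has none. Put $\tilde\sigma_{v,i}=\sigma_v$.

Since $f(x)\ne0$, the restriction of $f$ is a nonzero element of $SI(\widetilde Q)_{j_0\tilde\sigma}$. By Theorem 4.1 there is a nonzero multihomogeneous $\tilde f\in SI(\widetilde Q)_{\tilde\sigma}$. Let $d_\varepsilon$ be the sum over $i$ of its degrees in the arrows $(\varepsilon,i)$.

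The subgroup (4.3) acts trivially on $\operatorname{Rep}(\widetilde Q)$. Applying it to $\tilde f$ and to the restriction of $f$ gives
$$c\,\langle w,d\rangle=\sum_{v,i}i\,\sigma_v\dim V_{v,i}=c\,\langle w,\deg f\rangle/j_0 .$$
Hence $\langle w,d\rangle=\rho$.

*Step 3: return to $Q$.* The existence of $\tilde f$ gives partitions $\alpha(\varepsilon,i)$ that satisfy (C) on $\widetilde Q$. Assign the empty partition to absent arrows, and put $\alpha(\varepsilon)=\bigcup_i\alpha(\varepsilon,i)$. This partition has size $d_\varepsilon$.

For a vertex $v$ of $Q$, let $\kappa$ and $\xi$ be the unions of the partitions given by (C) at the vertices $(v,i)$, zeros included. They have $\dim V_v$ terms, and $\kappa=\xi+(\sigma_v,\dots,\sigma_v)$. By (4.1), condition (C) holds at $v$. Therefore $d\in\Delta(\sigma)$. ∎

### 4.2. Proof of Theorem 2.5

Let $r\ge\ell(\lambda),\ell(\mu)$. Consider the quiver
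$$A_1\to A_2\to\dots\to A_r\ \Longrightarrow\ B_r\to\dots\to B_2\to B_1,$$
where $\dim A_i=\dim B_i=i$ and the double arrow stands for $k$ parallel arrows. Put
$$\sigma(A_i)=-(\lambda_i-\lambda_{i+1}),\qquad \sigma(B_i)=\mu_i-\mu_{i+1}.$$

For $i<r$, condition (C) determines the partitions on the two arms by induction on $i$. The arrow leaving $A_i$ carries $(\lambda_1-\lambda_{i+1},\dots,\lambda_i-\lambda_{i+1})$. The arrow entering $B_i$ carries $(\mu_1-\mu_{i+1},\dots,\mu_i-\mu_{i+1})$.

Let $\alpha^1,\dots,\alpha^k$ be the partitions on the parallel arrows. The conditions at $A_r$ and $B_r$ then become
$$c^\lambda_{\alpha^1,\dots,\alpha^k}>0\qquad\text{and}\qquad c^\mu_{\alpha^1,\dots,\alpha^k}>0.$$
By (2.2), the projection of $\Delta(\sigma)$ on the parallel arrows is $\operatorname{Supp}_k(\lambda,\mu)$. In the same way, $\Delta(N\sigma)$ projects onto $\operatorname{Supp}_k(N\lambda,N\mu)$. Proposition 4.2 completes the proof. ∎

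## 5. On the complexity of finding the monomials of a Kronecker product

Under **SNP**, the two problems of the introduction would coincide. We show that their complexities differ, unless $\mathsf P=\mathsf{NP}$.

We use the hive model of Knutson & Tao (1999); see also Buch (2000). For partitions with at most $r$ parts, it expresses $c^\kappa_{\alpha,\beta}$ as the number of integral solutions of an explicit system of $O(r^2)$ linear equations and inequalities. The system is homogeneous in the unknowns and the parts of $\alpha,\beta,\kappa$ taken together.

**Theorem 5.1.** *The problem* NewtonKron *is in $\mathsf P$, with all integers written in binary. The lexicographically largest $\nu$ with $g_{\lambda,\mu}^\nu>0$ can also be computed in polynomial time.*

*Proof.* Let $r=\max(\ell(\lambda),\ell(\mu))$. We have $c^\lambda_{\alpha^1,\dots,\alpha^k}>0$ exactly when there are partitions $\kappa^0=\emptyset,\kappa^1,\dots,\kappa^k=\lambda$ with $c^{\kappa^j}_{\kappa^{j-1},\alpha^j}>0$ for all $j$.

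Write these conditions with hives, once for $\lambda$ and once for $\mu$. Use the same unknown $\alpha^j$ in both, and require all unknown partitions to be nonnegative and nonincreasing. This defines a rational polyhedron $\mathcal H(\lambda,\mu)$ by $O(kr^2)$ constraints, and $\mathcal H(N\lambda,N\mu)=N\mathcal H(\lambda,\mu)$. By (2.2), the linear map $\psi=(|\alpha^1|,\dots,|\alpha^k|)$ sends the integral points of $\mathcal H(\lambda,\mu)$ onto $\operatorname{Supp}_k(\lambda,\mu)$.

Every rational point of $\mathcal H(\lambda,\mu)$ becomes integral after multiplication by some $N$. By Theorem 2.5, its image under $\psi$ lies in $\operatorname{Newt}_k(\lambda,\mu)$. Therefore
$$\operatorname{Newt}_k(\lambda,\mu)=\psi\bigl(\mathcal H(\lambda,\mu)\bigr),$$
and membership is a linear programming problem.

For the second assertion take $k=\ell(\lambda)\ell(\mu)$, which bounds the length of every constituent. The lexicographically largest constituent is the lexicographically largest point of the Newton polytope. It is found by solving $k$ successive linear programs, whose optimal values are its parts. ∎

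**Remark 5.2.** Dvir (1993) and Clausen & Meier (1993) showed that the first part of this largest constituent is $\sum_i\min(\lambda_i,\mu_i)$. Theorem 5.1 determines the remaining parts. Theorem 2.5 shows that they too scale linearly under stretching.

Ikenmeyer, Mulmuley & Walter (2017) proved that positivity of Kronecker coefficients is $\mathsf{NP}$-hard. The next reduction is close in spirit to theirs. It shows that the difficulty is already present among the integral points of the Newton polytope.

**Theorem 5.3.** *The problem* MonomialKron *is $\mathsf{NP}$-complete. It remains so when the input is written in unary and $a$ is required to lie in $\operatorname{Newt}_k(\lambda,\mu)$.*

*Proof.* An integral point of $\mathcal H(\lambda,\mu)$ above $a$ is a certificate of polynomial size. So the problem is in $\mathsf{NP}$.

We reduce from *Numerical Matching with Target Sums*, which is $\mathsf{NP}$-complete (Garey & Johnson 1979, problem SP17). Its input is three lists $(u_i)$, $(w_i)$, $(t_i)$ of $n$ positive integers. The question is whether the first two can be reordered so that $u_i+w_i=t_i$ for all $i$.

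Let $U,W,T$ be the sets of values in the three lists, and let $p,a,q$ record their respective multiplicities. The answer is yes exactly when the polytope $\mathcal P$ of (3.1) has an integral point $z$ with $\pi(z)=a$.

First test, by linear programming, whether there is a real such point. If there is none, output the missing exponent $(41,37,27,23)$ of $s_\alpha*s_\beta$ from Theorem 2.2.

Otherwise $T\subseteq U+W$, and we output $(\lambda,\mu,b+a)$ as defined in Section 3.1. The partition $\mu$ has $n$ columns, each of length at most $n^2$. So this instance has polynomial size in unary. Since $\mathcal P$ has integral vertices, $b+a$ lies on the face of the Newton polytope described by Lemma 3.1. By that lemma, it is an exponent exactly when the matching exists. ∎
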